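\documentclass[preprint,3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{Exact Steady State and Relaxation of L\'evy Noise in a V-Shaped Linear Well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle in the well $V(x)=F|x|$ under symmetric $\alpha$-stable noise of amplitude $\sigma$ is a minimal model of sudden kicks followed by slow recovery. The Mittag--Leffler profile previously proposed for its steady state is not integrable. In this study, the fractional Fokker--Planck equation of the well is solved exactly for every $1<\alpha<2$, every starting point and every time. The steady state is an explicit mixture of exponentials with peak height $\frac12(F/\sigma^\alpha)^{1/(\alpha-1)}$, and at $\alpha=3/2$ it is a Fresnel auxiliary function. The propagator is a superposition of explicit modes with real decay rates. From it follow the leading long-time correction to the density, the exact constant in the $t^{1-\alpha}$ decay of the total variation distance, and a low-frequency power spectrum of the form $1/f^{\,2-\alpha}$.
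\end{abstract}

\end{frontmatter}

\section{Introduction}

Systems that display self-organized criticality (SOC) alternate between slow drifts and abrupt events of all sizes \cite{Bak}. MacKay \cite{MacKay} proposed to model such signals by a particle that is kicked by $\alpha$-stable noise and slides back down the well $V(x)=F|x|$. The main result of that work is a steady-state probability density function (pdf) proportional to the Mittag--Leffler function $\mathrm{E}_{\alpha-1}(-F|x|^{\alpha-1}/\sigma^\alpha)$. For $1<\alpha<2$, however, this function decays as $|x|^{1-\alpha}$, so no constant can normalize it. It arises when the two-sided fractional derivative is replaced by a one-sided one. This replacement loses the flights that carry the particle across the node of the well.

Those flights are what makes the problem hard. Without them, at $\alpha=2$, the propagator is well known \cite{Touchette}. For L\'evy noise, the propagator is known in a uniform field and in a parabolic well \cite{Jespersen}, and exact steady states are known in cases such as the quartic Cauchy oscillator \cite{Chechkin} and the infinitely deep box \cite{Denisov}. For the wells $|x|^c$, Dybiec, Sokolov and Chechkin \cite{Dybiec} found the tail of the steady state, which is $|x|^{-\alpha}$ for the V-shape. Lyapunov-function methods bound the convergence rates of L\'evy-driven equations from both sides, without exact constants (see Ref.~\cite{Bresar} and its references).

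The closest exact results come from probability theory. Random walks whose step law switches at the origin have been treated by Wiener--Hopf and ladder-height methods \cite{Kemperman,Borovkov,Vysotsky}. In continuous time the model is called a refracted L\'evy process. The Laplace transform in time of its law was found by Kyprianou and Loeffen \cite{Kyprianou} for one-sided jumps, and by Zhou and Wu \cite{Zhou} for jump diffusions whose jumps have rational transforms. Zhou and Wu conjectured that their formulas hold in general, but neither class contains symmetric stable noise. Separately, Kwa\'snicki \cite{Kw19,Kw22} obtained real mode expansions for L\'evy processes with completely monotone jumps that are absorbed on leaving a half-line. I borrow his idea of integrating along the curve on which the characteristic exponent is real.

In this study, I solve the V-shaped well on the whole line, in real space and real time. Section~\ref{methods} solves it in transform space by the classical Wiener--Hopf method, which gives a stable-noise counterpart of the formulas in Ref.~\cite{Zhou}. The later sections invert the transforms. They give the normalized steady state, Eq.~(\ref{rho}), the full propagator, Eq.~(\ref{prop}), and the sharp relaxation law, Eq.~(\ref{relax}). To my knowledge, these three results are new for every $\alpha\in(1,2)$.

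\section{Methods}\label{methods}

Throughout, $1<\alpha<2$ and
\begin{equation}
a=\alpha-1,\qquad S=\sin\frac{\pi\alpha}{2},\qquad C_\alpha=\frac{S\,\Gamma(\alpha)}{\pi}.
\end{equation}
Powers and logarithms take their principal values. Two standard tools are needed.

The first is the class of Stieltjes functions \cite{SSV}, i.e., $h(w)=c+\int_{[0,\infty)}\nu(du)/(w+u)$ with $c\ge0$ and $\nu\geq0$. A function belongs to this class exactly when it is non-negative on $(0,\infty)$ and extends analytically to $\mathbb{C}\setminus(-\infty,0]$ with $\im h\le0$ in the upper half-plane. The class is closed under finite pointwise limits. One has $c=h(\infty)$ and $\nu(\{0\})=\lim_{w\downarrow0}wh(w)$. Wherever $h$ is continuous up to the cut, $\nu$ has the density $\pi^{-1}\im h(-u-i0)$.

The second is the Schwarz integral of a bounded, smooth real function $\beta$ that vanishes like a power at $k=0$:
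\begin{equation}\label{schwarz}
\mathcal I[\beta](s)=\frac2\pi\int_0^\infty\frac{s^2\beta(k)}{k(k^2+s^2)}\,dk,\qquad \re s>0.
\end{equation}
By the Plemelj formulas \cite{Musk}, $\mathcal I[\beta](ik)-\mathcal I[\beta](-ik)=2i\beta(k)$ for $k>0$. Conversely, let $h$ be analytic for $\re s>0$, continuous up to the boundary and real for $s>0$. If $h$ vanishes like a power at $0$ and grows at most logarithmically, the residue theorem for $h(w)/[w(w^2-s^2)]$ gives $h=\mathcal I[\im h(ik)]$. For example, $\mathcal I[\arctan(k/q)](s)=\log(1+s/q)$.

\subsection{The Langevin Equation}

The particle obeys
\begin{equation}\label{lang}
\dot x(t)=-F\sgn(x)+\sigma\xi_\alpha(t),
\end{equation}
where $\int_0^t\xi_\alpha\,dt'$ has the characteristic function $e^{-t|k|^\alpha}$. We measure length and time in the units
\begin{equation}\label{units}
\ell=(\sigma^\alpha/F)^{1/a},\qquad \tau=\ell/F,
\end{equation}
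which sets $F=\sigma=1$. No inequality between $F$ and $\sigma$ is required.

For bounded measurable drift and $1<\alpha<2$, Chen and Wang \cite[Theorem 1.2 and Corollary 1.3]{Chen} proved that such an equation has a unique weak solution. This solution is a Markov process with a jointly continuous transition density $P(x,t|x_0)$, which is at most a constant times $t^{-1/\alpha}$ for $t\le1$. By the Chapman--Kolmogorov equation, $P$ is also bounded for $t\ge1$. By uniqueness, $P(x,t|x_0)=P(-x,t|-x_0)$.

\subsection{The Fractional Fokker--Planck Equation}

The density evolves according to $\partial_tP=\partial_x[\sgn(x)P]+\partial^\alpha P/\partial|x|^\alpha$. We use this equation in transformed form. For $q>0$, let
\begin{equation}
f(x)=\int_0^\infty e^{-qt}P(x,t|x_0)\,dt,\qquad \hat f_\pm(k)=\int_{\pm x>0}e^{ikx}f(x)\,dx .
\end{equation}
The function $f$ is integrable and bounded, hence square integrable. It\^o's formula for $e^{ikx(t)}$ gives
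\begin{equation}\label{ffp}
D_+\hat f_++D_-\hat f_-=e^{ikx_0},\qquad D_\pm(k)=q+|k|^\alpha\pm ik .
\end{equation}
To separate the two unknowns, define
\begin{equation}\label{Rdef}
R_q(s)=\exp\mathcal I[\beta_q](s),\qquad \beta_q(k)=\arctan\frac{k}{q+k^\alpha}.
\end{equation}
Since $D_+/D_-=e^{2i\beta_q}$ for $k>0$, the Plemelj formulas yield, for all real $k$,
\begin{equation}\label{factor}
D_+(k)R_q(-ik)=D_-(k)R_q(ik).
\end{equation}

\subsection{Continuing the Factor $R_q$}

Inverting the transform in time requires $R_q$ at negative $q$. Let $J_\pm(k)=k^\alpha\pm ik$ on the half-plane $\re k\ge0$. Both maps are one-to-one, because $\re J_\pm'=\alpha\re k^a>0$ for $k\neq0$ and the half-plane is convex. We have $\im J_+(re^{-i\vartheta})=r(\cos\vartheta-r^a\sin\alpha\vartheta)$. Thus, apart from $k=0$, the function $J_+$ is real only on the curve $\zeta=re^{-i\vartheta}$ given by
\begin{equation}\label{spine}
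r=\left(\frac{\cos\vartheta}{\sin\alpha\vartheta}\right)^{1/a},\qquad \lambda\equiv J_+(\zeta)=\frac{r\cos a\vartheta}{\sin\alpha\vartheta},\qquad 0<\vartheta<\frac\pi2 .
\end{equation}
This is the ``spine'' of Refs.~\cite{Kw19,Kw22}. Likewise, $J_-$ is real only on $\bar\zeta$. Each of $\im J_\pm$ is positive above its own curve and negative below it.

By injectivity, $\lambda$ runs once through $(0,\infty)$, and we use it as the parameter of the curve. We also write
\begin{equation}
z=i\zeta=b+i\omega,\qquad b=r\sin\vartheta,\qquad\omega=r\cos\vartheta .
\end{equation}
Equation~(\ref{spine}) shows that $\vartheta$ is a smooth function of $\lambda^a$ up to $\lambda=0$, and that
\begin{equation}\label{ends}
r\sim b\sim\lambda,\quad\cos\vartheta\sim S\lambda^a\quad(\lambda\to0);\qquad r\sim\lambda^{1/\alpha},\quad b\sim r^{1-a}/\alpha\quad(\lambda\to\infty).
\end{equation}

Fix $q,s>0$ and put $\Lambda(k)=\log(1+s^2/k^2)$, which is analytic for $\re k>0$. Integrating Eq.~(\ref{Rdef}) by parts gives
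\begin{equation}\label{parts}
\log R_q(s)=\frac1{2\pi i}\int_0^\infty\Lambda(k)\left[\frac{J_+'(k)}{q+J_+(k)}-\frac{J_-'(k)}{q+J_-(k)}\right]dk .
\end{equation}
The denominators have no zeros, since $J_\pm$ takes no negative values. We may therefore move the first term onto $\zeta$ and the second onto $\bar\zeta$. Here and below, arcs do not contribute, because the integrands are $O(\log|1/k|)$ at $0$ and $O(|k|^{-2})$ at infinity. The outcome is
\begin{equation}\label{Rtheta}
\log R_q(s)=\frac1\pi\int_0^\infty\frac{\theta_\lambda(s)}{q+\lambda}\,d\lambda,\qquad\theta_\lambda(s)=\arg\left(1+\frac{s^2}{r^2}e^{2i\vartheta}\right)\in(0,\pi).
\end{equation}
This continues $R_q(s)$ to all $q\notin(-\infty,0]$. Note that $\theta_\lambda(s)$ increases with $s$.

Next, split $\Lambda=\Lambda_++\Lambda_-$ with $\Lambda_\pm=\log(1\pm is/k)$. Rotate the two $\Lambda_+$ integrals from their curves up to the ray $k=iu$, and the two $\Lambda_-$ integrals down to $k=-iu$. On these rays, $\Lambda_\pm=\log(1+s/u)$. For real $q\ne0$, set $Z=q+u^\alpha e^{i\pi\alpha/2}$, so that $q+J_\pm(iu)=Z\mp u$ and $q+J_\pm(-iu)=\bar Z\pm u$. The four ray integrals then add up to $\pi^{-1}\int_0^\infty\log(1+s/u)\,\eta_q'(u)\,du$, where
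\begin{equation}\label{eta}
\eta_q(u)=\arg\frac{Z-u}{Z+u}=\operatorname{arccot}\frac{|Z|^2-u^2}{2Su^{1+\alpha}}\in(0,\pi).
\end{equation}
This angle is $O(u^{1+\alpha})$ at $0$. It is $O(u^{-a})$ at infinity, uniformly for bounded $q$. After integration by parts, the sum equals $\log\Phi_q(s)$, where
\begin{equation}\label{Phi}
\Phi_q(s)=\exp\left[\frac s\pi\int_0^\infty\frac{\eta_q(u)}{u(u+s)}\,du\right].
\end{equation}

For $q>0$, the rotations cross no pole. For $q=-\lambda-i\epsilon$ with small $\epsilon>0$, each of $q+J_\pm$ has one simple zero, just above its curve. Only the upward rotation crosses these zeros. As $\epsilon\to0$, their residues add $\Lambda_+(\zeta)-\Lambda_+(\bar\zeta)$, locally uniformly in $\lambda$. Therefore
\begin{equation}\label{bdry}
R_q(s)=\Phi_q(s)\quad(q>0),\qquad R_{-\lambda-i0}(s)=\Phi_{-\lambda}(s)\,\frac{1-s/z}{1+s/\bar z}\quad(\lambda>0).
\end{equation}

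Three properties can be read off from Eq.~(\ref{Phi}) for any real $q\neq0$. First, $\Phi_q$ increases on the positive axis from $1$ to a finite limit $\Phi_q(\infty)$. Second, $|\log\Phi_q(s)|\le\mathrm{const}\cdot\min(1,|s|)$ for $\re s\ge0$. Third, $0<\im\log\Phi_q(s)<\arg s$ in the upper half-plane, so that $1/\Phi_q(s)$ and $\Phi_q(s)/s$ are Stieltjes functions of $s$.

\subsection{The Solution in Transform Space}

Let $q>0$ and $\hat K=1/[D_+R_q(-ik)]$. By Eq.~(\ref{factor}) and $D_+-D_-=2ik$,
\begin{equation}
\hat K(k)=\kappa(-ik)+\kappa(ik),\qquad\kappa(s)=\frac{1-1/R_q(s)}{2s}.
\end{equation}
Since $\kappa=O(1/(1+|s|))$ for $\re s\ge0$, the Paley--Wiener theorem shows that $\hat K$ is the Fourier transform of an even function $K\in L^2$ whose Laplace transform on $x>0$ is $\kappa$. Multiplying Eq.~(\ref{ffp}) by $\hat K$ gives
\begin{equation}
\frac{\hat f_+(k)}{R_q(-ik)}+\frac{\hat f_-(k)}{R_q(ik)}=e^{ikx_0}\hat K(k).
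\end{equation}
Because $1/R_q$ is bounded and analytic, the terms on the left are the transforms of $L^2$ functions supported on $x>0$ and on $x<0$, respectively. They must be the two halves of $K(x-x_0)$, and so
\begin{equation}\label{half}
\int_0^\infty e^{-sx}f(x)\,dx=R_q(s)\int_0^\infty e^{-sx}K(x-x_0)\,dx .
\end{equation}

For $x,x_0\ge0$, define the even and odd parts $P^\pm=P(x,t|x_0)\pm P(x,t|-x_0)$. Let $\Pi^\pm$ be their Laplace transforms under $(t,x_0,x)\to(q,p,s)$. The double transforms of $K(x\mp x_0)$ are $[\kappa(s)\pm\kappa(p)]/(p\pm s)$. Equation~(\ref{half}) then gives, for $p>s>0$,
\begin{equation}\label{Pi}
\Pi^-=\frac{1-R_q(s)/R_q(p)}{p^2-s^2},\qquad\Pi^+=\frac{R_q(s)-1}{ps}-\frac sp\,\Pi^- .
\end{equation}

\section{The Normalized Steady State for $1<\alpha<2$}\label{steady}

The steady state is contained in the limit $q\downarrow0$. Define
\begin{equation}\label{W}
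W(s)=\exp\mathcal I[\arctan k^a](s)=\exp\left[\frac2\pi\int_0^\infty\frac{\arctan\big((sv)^a\big)}{v(1+v^2)}\,dv\right],\qquad W(0)=1 .
\end{equation}
Write $\beta_q=\arctan(k/q)-\delta_q$, where $\delta_q=\arctan(q/k+k^a)-\arctan(q/k)$. As $q\downarrow0$, $\delta_q$ increases to $\arctan k^a$ and $\beta_q$ increases to $\arctan k^{-a}$. Monotone convergence gives
\begin{equation}\label{qlim}
qR_q(s)=(q+s)e^{-\mathcal I[\delta_q](s)}\to\frac{s}{W(s)},\qquad
\frac{R_q(\infty)}{R_q(s)}=\exp\left[\frac2\pi\int_0^\infty\frac{k\beta_q(k)}{k^2+s^2}dk\right]\to W(1/s).
\end{equation}
The product of the two left-hand sides does not depend on $s$. Evaluating its limit at $s=1$, we obtain the duality
\begin{equation}\label{dual}
W(s)=s\,W(1/s).
\end{equation}
In particular, $W(s)\sim s$ as $s\to\infty$.

For $x_0=0$, the right-hand side of Eq.~(\ref{half}) is $[R_q(s)-1]/(2s)$. Hence the Laplace transform of the time average $qf$ on $x>0$ tends to $1/(2W)$, which we now invert. The function $1/W$ is a limit of the Stieltjes functions $q\Phi_q(s)/s$, so it is one itself. It has no constant term and no atom at $0$. For $k>0$, the Plemelj formulas give
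\begin{equation}
\frac1{W(ik)}=\frac{1-ik^a}{1+ik^a}\,\frac1{W(-ik)}.
\end{equation}
Both sides are analytic in the first quadrant. Continuing to $k=iu$ and conjugating, we find
\begin{equation}
\im\frac1{W(-u-i0)}=\frac{2Su^a}{W(u)\,|1+u^ae^{i\pi\alpha/2}|^2}.
\end{equation}
Thus $1/(2W)$ is the Laplace transform on $x>0$ of
\begin{equation}\label{rho}
\boxed{\;\rho_\alpha(x)=\frac{S}{\pi}\int_0^\infty\frac{u^a\,e^{-u|x|}}{W(u)\left[1+2u^a\cos(\pi\alpha/2)+u^{2a}\right]}\,du .\;}
\end{equation}
This is the first result. The profile is positive, and it is exactly normalized, since $\int\rho_\alpha\,dx=1/W(0)=1$. Section~\ref{long} shows that $P(\cdot,t|x_0)\to\rho_\alpha$ in $L^1$ for every $x_0$, so $\rho_\alpha$ is the unique stationary pdf.

In physical units, the pdf is $\ell^{-1}\rho_\alpha(x/\ell)$. Equation~(\ref{dual}) gives $\rho_\alpha(0)=\lim_{s\to\infty}s/[2W(s)]=1/2$ for every $\alpha$. The height of the peak is therefore
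\begin{equation}\label{peak}
\frac1{2\ell}=\frac12\left(\frac F{\sigma^\alpha}\right)^{1/(\alpha-1)}.
\end{equation}

As a mixture of exponentials, $\rho_\alpha$ is completely monotone in $|x|$, and in particular unimodal. The weight in Eq.~(\ref{rho}) behaves as $Su^a/\pi$ for small $u$ and as $Su^{-1-a}/\pi$ for large $u$. Rescaling $u$ by $|x|$ then gives
\begin{equation}\label{tails}
\rho_\alpha(x)\sim C_\alpha|x|^{-\alpha}\quad(|x|\to\infty),\qquad\frac12-\rho_\alpha(x)\sim\frac{S\,\Gamma(1-a)}{\pi a}|x|^a\quad(x\to0).
\end{equation}
The first relation agrees with the tail found in Ref.~\cite{Dybiec}. The second describes a cusp at the node.

\subsection{$\alpha=1+1/n$}

For $a=1/n$, the function $W$ is a Butterworth polynomial in $s^{1/n}$:
\begin{equation}\label{butter}
W(s)=\prod_{j=1}^n\left(1+s^{1/n}e^{i\pi(n+1-2j)/(2n)}\right).
\end{equation}
Indeed, every factor has positive real part for $\re s\ge0$. At $s=ik$, the first factor is $1+ik^a$, and the arguments of the other factors cancel. The converse statement below Eq.~(\ref{schwarz}), applied to the logarithm of the product, proves Eq.~(\ref{butter}).

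For $n=2$, we have $W(u)=1+\sqrt{2u}+u$, and the bracket in Eq.~(\ref{rho}) is $1-\sqrt{2u}+u$. Hence
\begin{equation}\label{fresnel}
\rho_{3/2}(x)=\frac1{\pi\sqrt2}\int_0^\infty\frac{\sqrt u\,e^{-u|x|}}{1+u^2}\,du=\mathrm g\left(\sqrt{2|x|/\pi}\right),
\end{equation}
where $\mathrm g$ is the auxiliary function of the Fresnel integrals \cite[\S7.7]{DLMF}.

\subsection{$\alpha\to2$}

As $a\to1$, Eq.~(\ref{W}) gives $W(s)\to1+s$. The steady state therefore tends to $\frac12e^{-|x|}$, which is the Boltzmann profile $(F/2\sigma^2)\exp(-F|x|/\sigma^2)$ in physical units.

\section{The Propagator for $1<\alpha<2$}\label{dynamics}

\subsection{The Relaxation Modes}

For each rate $\lambda>0$, abbreviate $\Phi=\Phi_{-\lambda}$, $\Phi_\infty=\Phi_{-\lambda}(\infty)$ and $Q(s)=(s+b)^2+\omega^2$. Define a weight and two Laplace transforms,
\begin{equation}\label{modes}
m(\lambda)=\frac{\Phi_\infty\sin2\vartheta}{\pi},\qquad\tilde G_\lambda(s)=\frac{\Phi(s)}{\Phi_\infty Q(s)},\qquad\tilde H_\lambda(p)=\frac{r^2}{\Phi(p)Q(-p)} .
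\end{equation}
We invert $\tilde G_\lambda$ from $\re s>0$ and $\tilde H_\lambda$ from $\re p>b$. The Stieltjes representations of $\Phi(s)/s$ and $1/\Phi$, together with partial fractions, give for $x\geq0$
\begin{align}
G_\lambda(x)&=\frac1{\Phi_\infty}\im\left[\frac{\Phi(-\bar z)e^{-\bar zx}}{\omega}+\frac1\pi\int_0^\infty\frac{\Phi(-u-i0)}{Q(-u)}e^{-ux}du\right],\label{G}\\
H_\lambda(x)&=r^2\im\left[\frac{e^{zx}}{\omega\,\Phi(z)}+\frac1\pi\int_0^\infty\frac{e^{-ux}}{\Phi(-u-i0)\,Q(u)}du\right].\label{H}
\end{align}
Each mode is a sinusoid with envelope $e^{\mp bx}$ plus a monotone correction, as in the half-line problem of Ref.~\cite{Kw22}. We also set $U_\lambda(x)=1-\int_0^xH_\lambda(x')\,dx'$.

We need bounds that hold for all $\lambda$. The function $1/Q$ is the transform of $d(x)=e^{-bx}\sin(\omega x)/\omega$, which satisfies $|d|\le xe^{-bx}$ and $|d'|\le(1+bx)e^{-bx}\le1$. The Stieltjes function $\Phi(s)/(s\Phi_\infty)$ is the transform of a function $\chi$ that decreases from $1$ to $1/\Phi_\infty$. With $*$ denoting convolution on the half-line, we have $G_\lambda=\chi*d'=d+\chi'*d$ and $G_\lambda'=d'+\chi'*d'$, where $\|\chi'\|_1\le1$. The Stieltjes function $1/\Phi$ equals $1$ at the origin, so it is the transform of a probability measure. It follows that
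\begin{equation}\label{bounds}
|G_\lambda|\le2x,\quad|G_\lambda'|\le2,\quad\|G_\lambda\|_1\le\frac2{b^2},\quad\|G'_\lambda\|_1\le\frac4b,\quad|H_\lambda|\le r^2xe^{bx}.
\end{equation}

\subsection{Inverting the Transforms}

Fix $p>s>0$. By Eq.~(\ref{Rtheta}), $R_q(s)$ is a Stieltjes function of $q$ that tends to $1$ at infinity. Its atom at $0$ is given by Eq.~(\ref{qlim}). Furthermore, $0<\theta_\lambda(p)-\theta_\lambda(s)<\pi$. The ratio $R_q(s)/R_q(p)$ therefore lies in $(0,1)$ for $q>0$ and has positive imaginary part for $\im q>0$. So $\Pi^-$ is also a Stieltjes function of $q$. It is bounded for $q>0$ and vanishes at infinity, so it has neither an atom at $0$ nor a constant term.

The densities follow from Eq.~(\ref{bdry}), which can be rewritten as
\begin{equation}
R_{-\lambda-i0}(s)=\frac{\Phi(s)\,(r^2+s^2e^{2i\vartheta})}{Q(s)},\qquad\frac1{R_{-\lambda-i0}(p)}=\frac{r^2+p^2e^{-2i\vartheta}}{\Phi(p)Q(-p)} .
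\end{equation}
The imaginary part of $(r^2+s^2e^{2i\vartheta})(r^2+p^2e^{-2i\vartheta})$ is $r^2(s^2-p^2)\sin2\vartheta$. It cancels the denominator of $\Pi^-$, and the dependence on $p$ and $s$ separates:
\begin{equation}\label{stj}
R_q(s)-1=\frac s{qW(s)}+\int_0^\infty\frac{m(\lambda)\,s^2\tilde G_\lambda(s)}{q+\lambda}d\lambda,\qquad\Pi^-=\int_0^\infty\frac{m(\lambda)\tilde H_\lambda(p)\tilde G_\lambda(s)}{q+\lambda}d\lambda .
\end{equation}
Since $s^2\tilde G_\lambda(s)\to1$ as $s\to\infty$, Fatou's lemma in the first identity gives
\begin{equation}\label{mint}
\int_0^\infty\frac{m(\lambda)}{1+\lambda}\,d\lambda\le R_1(\infty)<\infty .
\end{equation}
Now insert Eq.~(\ref{stj}) into Eq.~(\ref{Pi}). By uniqueness of the Laplace transform in time and continuity in $t$, we have for every $t>0$
\begin{align}
\int_0^\infty\!\!\!\int_0^\infty e^{-px_0-sx}P^-\,dx\,dx_0&=\int_0^\infty e^{-\lambda t}m\,\tilde H_\lambda(p)\,\tilde G_\lambda(s)\,d\lambda,\label{odd}\\
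\int_0^\infty\!\!\!\int_0^\infty e^{-px_0-sx}P^+\,dx\,dx_0&=\frac1{pW(s)}+\int_0^\infty e^{-\lambda t}m\,\frac{1-\tilde H_\lambda(p)}p\,s\tilde G_\lambda(s)\,d\lambda .\label{even}
\end{align}

The variable $p$ cannot simply be inverted under the integral. The Laplace integral of $H_\lambda$ converges only for $p>b$, and $b$ is unbounded in $\lambda$. We work instead on a finite interval $[0,T]$. For all $\lambda>0$ and $p\ge2$,
\begin{equation}\label{trunc}
\left|\tilde H_\lambda(p)-\int_0^Te^{-px_0}H_\lambda(x_0)\,dx_0\right|\le c_T\,r^2e^{3bT}e^{-pT},
\end{equation}
where $c_T$ depends only on $T$ and $\alpha$. To see this, suppose first that $b\le p/2$. The left-hand side is then at most $r^2\int_T^\infty xe^{-(p-b)x}dx\le r^2(T+1)e^{-(p-b)T}$. If instead $b>p/2$, then $r>1$, so $\cos\vartheta$ is bounded away from zero. The two terms are at most $1/\cos^2\vartheta$ and $r^2T^2e^{bT}$ in size, and $1\le e^{2bT-pT}$. The same argument proves Eq.~(\ref{trunc}) for the pair $\tilde H_\lambda(p)/p$ and $\int_0^{x_0}H_\lambda$.

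Fix $s,t>0$, and consider the continuous function
\begin{equation}
\Delta(x_0)=\int_0^\infty e^{-sx}P^-\,dx-\int_0^\infty e^{-\lambda t}m\,H_\lambda(x_0)\,\tilde G_\lambda(s)\,d\lambda .
\end{equation}
Its first term is bounded by $1$, and $\tilde G_\lambda(s)\le s^{-2}$. Moreover, $\int e^{-\lambda t}m\,r^2e^{3bT}d\lambda$ is finite, by Eq.~(\ref{mint}) and because $b\le r\sim\lambda^{1/\alpha}$ with $\alpha>1$. Equations~(\ref{odd}) and (\ref{trunc}) thus show that
\begin{equation}
\Psi(p)=\int_0^Te^{p(T-x_0)}\Delta(x_0)\,dx_0
\end{equation}
stays bounded as $p\to+\infty$. We conclude as in the classical theorem on bounded moments \cite{Mikusinski}. The function $\Psi$ is entire, of exponential type, and bounded on the real and imaginary axes. By the Phragm\'en--Lindel\"of principle, it is bounded in each quadrant and hence constant. It tends to $0$ as $p\to-\infty$, so $\Delta=0$ on $[0,T]$, where $T$ was arbitrary.

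Equation~(\ref{even}) is treated identically. The remaining transform in $s$ can be inverted under the integral, by Eq.~(\ref{bounds}) and Fubini's theorem. Recombining $P^\pm$ gives the second result: for all $t>0$ and all real $x$ and $x_0$,
\begin{equation}\label{prop}
\boxed{\;P(x,t|x_0)=\rho_\alpha(x)+\frac12\int_0^\infty e^{-\lambda t}m(\lambda)\Big[U_\lambda(|x_0|)\,G_\lambda'(|x|)+\sgn(xx_0)\,H_\lambda(|x_0|)\,G_\lambda(|x|)\Big]d\lambda .\;}
\end{equation}
The integral converges absolutely. Each real rate $\lambda$ carries one even and one odd mode. Since $G_\lambda'(0)=U_\lambda(0)=1$, the density of return to the node is
\begin{equation}\label{return}
P(0,t|0)=\frac12+\frac12\int_0^\infty e^{-\lambda t}m(\lambda)\,d\lambda .
\end{equation}
As $m>0$, this is a completely monotone function of time.

\subsection{The Long-Time Limit}\label{long}

Late times are governed by $\lambda\to0$, where we need three limits:
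\begin{equation}\label{three}
\frac{\Phi(s)}{\Phi_\infty}\to\frac s{W(s)},\qquad\lambda\Phi_\infty\to1,\qquad\lambda\Phi'(0)\to1 .
\end{equation}

For the first, note that $\log[\Phi_q(\infty)/\Phi_q(s)]=\pi^{-1}\int_0^\infty\eta_q(u)\,du/(u+s)$. By dominated convergence, this has the same limit as $q\to0$ from either side. The limit from the right is given by Eqs.~(\ref{qlim}) and (\ref{dual}).

For the second, Eq.~(\ref{Rtheta}) expresses $\log R_q(1)-\log(1+1/q)$ as a Cauchy integral with density $\theta_\lambda(1)/\pi-\mathbf 1_{\lambda<1}$. By Eq.~(\ref{spine}), this density vanishes at $\lambda=0$ and is H\"older continuous nearby. Its Cauchy integral is then continuous at $q=0$ in each closed half-plane (the Plemelj--Privalov theorem \cite{Musk}). Thus $\lambda|R_{-\lambda-i0}(1)|\to1/W(1)$. Since $z\to0$, Eq.~(\ref{bdry}) gives $\lambda\Phi(1)\to1/W(1)$, and the first limit gives $\lambda\Phi_\infty\to1$.

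For the third, write $\lambda\Phi'(0)=\pi^{-1}\int_0^\infty\eta_{-\lambda}(\lambda v)\,v^{-2}dv$. By Eq.~(\ref{eta}), the angle tends to $\pi$ for $v>1$ and to $0$ for $v<1$. Because $|Z|\ge\lambda$, it is at most $3\lambda^av^{1+\alpha}$ for $v\le1/2$. Dominated convergence applies.

From Eqs.~(\ref{ends}), (\ref{modes}) and (\ref{three}),
\begin{equation}\label{msmall}
m(\lambda)\sim\frac{2S}\pi\lambda^{a-1}\qquad(\lambda\to0).
\end{equation}
To find the slow modes, write $\chi=1/\Phi_\infty+\chi_0$. The function $\chi_0$ is positive and decreasing. Its transform $[\Phi(s)-1]/(s\Phi_\infty)$ tends to $1/W(s)$, and its mass $\Phi'(0)/\Phi_\infty$ tends to $1$. The continuity theorem and monotonicity give $\chi_0\to2\rho_\alpha$ pointwise on $x>0$, and Scheff\'e's lemma gives convergence in $L^1$. Now
\begin{equation}
G_\lambda=\frac d{\Phi_\infty}+\chi_0*d',\qquad G_\lambda'=\chi_0+\frac{d'}{\Phi_\infty}+\chi_0*d'' .
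\end{equation}
The first formula shows that $\|G_\lambda\|_1=O(1/\lambda)$. In the second, put $v=\lambda x$ and use $b/\lambda\to1$ and $\omega/\lambda\to0$. Then $d'\to(1-v)e^{-v}$ and $d''/\lambda\to(v-2)e^{-v}$ in $L^1(dv)$, while $\chi_0/\lambda$ is an approximate identity in $v$. Therefore
\begin{equation}\label{slow}
\left\|G_\lambda'-2\rho_\alpha+\lambda e^{-\lambda x}\right\|_{L^1(0,\infty)}\to0 .
\end{equation}

For bounded $x_0$, Eq.~(\ref{bounds}) gives $H_\lambda=O(\lambda^2)$ and $U_\lambda\to1$. The square bracket in Eq.~(\ref{prop}) is thus $2\rho_\alpha(x)-\lambda e^{-\lambda|x|}+o(1)$ in $L^1(dx)$. The rates above any fixed $\lambda_0>0$ contribute an exponentially small amount in $L^1$, by Eqs.~(\ref{ends}), (\ref{bounds}) and (\ref{mint}). Integrating against Eq.~(\ref{msmall}) gives the third result:
\begin{equation}\label{relax}
\boxed{\;P(x,t|x_0)=\left[1+\frac{2C_\alpha}{\alpha-1}\,t^{1-\alpha}\right]\rho_\alpha(x)-\frac{C_\alpha}{(t+|x|)^\alpha}+o(t^{1-\alpha}).\;}
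\end{equation}
The error is measured in $L^1(dx)$ and is uniform for bounded $x_0$.

The two corrections have the same mass, $2C_\alpha t^{-a}/a$. As $t\to\infty$, all but a vanishing fraction of the first lies in $|x|<\sqrt t$, and all but a vanishing fraction of the second lies outside. In physical units, the total variation distance to the steady state is therefore
\begin{equation}\label{tv}
\frac12\int_{-\infty}^\infty\left|P(x,t|x_0)-\ell^{-1}\rho_\alpha(x/\ell)\right|dx\sim\frac2\pi\,\Gamma(\alpha-1)\sin\frac{\pi\alpha}2\left(\frac\sigma F\right)^\alpha t^{1-\alpha}.
\end{equation}

\section{Discussion}

Equation~(\ref{relax}) has a simple reading. In the steady state, a distant point $x$ is populated by particles sliding down from all earlier flights that landed beyond it. At time $t$, the flights that landed beyond $|x|+t$ have not yet arrived. By Eq.~(\ref{tails}), their share is $C_\alpha(t+|x|)^{-\alpha}$, and this missing mass is still in the core of the well.

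The solution also connects the model to the $1/f$ noise associated with SOC. Let $\varphi(x)$ be a bounded observable with compact support and stationary mean $\langle\varphi\rangle\ne0$, such as the indicator of a window around the node. By Eqs.~(\ref{prop}) and (\ref{slow}), its stationary covariance is $\mathcal C(t)=\int_0^\infty e^{-\lambda t}n(\lambda)\,d\lambda$, with $n(\lambda)\sim\langle\varphi\rangle^2m(\lambda)$ as $\lambda\to0$. The part with $\lambda>1$ is bounded in $t$, because $\mathcal C$ and the part with $\lambda<1$ both are, and it decays exponentially. Using Eq.~(\ref{msmall}) and $\int_0^\infty v^a\,dv/(1+v^2)=\pi/(2S)$, the power spectrum at low angular frequency $\Omega$ is
\begin{equation}\label{spectrum}
2\int_0^\infty\mathcal C(t)\cos\Omega t\,dt=2\int_0^1\frac{\lambda\,n(\lambda)}{\lambda^2+\Omega^2}\,d\lambda+O(1)\sim\frac{2\langle\varphi\rangle^2}{\Omega^{\,2-\alpha}} .
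\end{equation}
In physical units, this is $2\langle\varphi\rangle^2\tau(\Omega\tau)^{\alpha-2}$. The exponent runs from that of white noise as $\alpha\to2$ to that of $1/f$ noise as $\alpha\to1$.

These formulas determine the parameters of the model from a measured signal. The tail of the histogram gives $\alpha$, its peak gives $\ell$ through Eq.~(\ref{peak}), and the level of the spectrum gives $\tau$. Equation~(\ref{units}) then returns $F$ and $\sigma$.

The derivation assumes symmetric noise, equal slopes and $\alpha>1$. The last assumption enters both the well-posedness theorem and the convergence of the mode integral. The range $\alpha\le1$ is not treated here.

\section{Conclusion}

In this study, I solved the fractional Fokker--Planck equation of the V-shaped well for all $1<\alpha<2$. The steady state is Eq.~(\ref{rho}), which replaces the Mittag--Leffler profile. It is exactly normalized, it has the closed-form peak of Eq.~(\ref{peak}), and its weight is elementary whenever $\alpha=1+1/n$.

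The approach to this state, from any starting point and at any time, is given by Eq.~(\ref{prop}). Its decay rates are real and extend down to zero with weight proportional to $\lambda^{\alpha-2}$. These slow modes produce the algebraic relaxation of Eqs.~(\ref{relax}) and (\ref{tv}) and the spectrum of Eq.~(\ref{spectrum}), each with its exact constant.

\end{document}
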